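\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}\,}
\numberwithin{equation}{section}

\begin{document}
\title[The monodromy property in corank two]{The monodromy property for Calabi--Yau degenerations with singularities of corank two}
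\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Calabi--Yau variety of dimension at least three over $\C((t))$. We prove that every pole of its motivic zeta function gives a monodromy eigenvalue, provided that $X$ has an equivariant Kulikov model up to isolated hypersurface singularities of corank at most two in the special fiber. This covers the $ADE$ singularities in every dimension and all isolated $cA$ singularities of threefolds, with no condition on the way they are smoothed. The poles created by the singular points are governed by the exponents of the periods of the volume form.
\end{abstract}
\maketitle

\section{Introduction}
Let $K=\C((t))$, and let $X$ be a smooth, proper, geometrically connected $K$-variety of dimension $n$ with a volume form $\omega$. For $d>0$ we put $K(d)=K(t^{1/d})$. The \emph{motivic zeta function} of $(X,\omega)$ is the series
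$$Z_{X,\omega}(T)=\sum_{d>0}\left(\int_{X\times_K K(d)}|\omega|\right)T^d.$$
If $X$ is an abelian variety, its coefficients are the classes of the special fibers of the N\'eron models over the fields $K(d)$, up to powers of $\LL$. Halle and Nicaise determined how the component groups of these fibers vary with $d$ \cite{HN1}. They used this to show that $Z_{X,\omega}(\LL^{-s})$ has a single pole $s$, and that $\exp(2\pi is)$ is a monodromy eigenvalue \cite{HN2}. They asked whether, for arbitrary $X$, every pole gives an eigenvalue. If so, $X$ is said to have the \emph{Monodromy Property}.

The largest pole always gives an eigenvalue, and it is the only pole if $X$ has an equivariant Kulikov model \cite{HN3}. The difficulty lies in the other poles, which come from the singularities of a minimal model. The Monodromy Property has been established for triple-point-free $K3$ surfaces \cite{Ja,Lu2} and for Kummer surfaces \cite{Ov}, and it passes from a surface to its Hilbert schemes of points \cite{Pa}. Lunardon proposed to study regular models with $ADE$ singularities in the special fiber \cite{Lu1}. Our main result, Theorem \ref{thm-main}, is the following.

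\medskip
\noindent\textbf{Theorem.} \emph{Assume that $n\geq 3$, and that over some $K(e)$ the variety $X$ has a proper Galois-equivariant model with trivial relative canonical bundle that is semi-stable outside finitely many points. Assume that at these points the special fiber has isolated hypersurface singularities whose Hessian has corank at most two. Then $X$ has the Monodromy Property.}
\medskip

We work in the equivariant Grothendieck ring of \cite{HN3}, without completing or specializing it. The total space of the model need not be regular. Near a singular point it has an equation
$$x_1^2+\dots+x_{n-1}^2+g(y,z,t^{1/e})=0,$$
where $g$ is an arbitrary smoothing of an arbitrary reduced plane curve singularity. There is then no explicit resolution from which to read off the poles.

We use a log minimal model of the pair $(\mathbb{A}^3,\{tg=0\})$ instead. Every compact component of its special fiber gives a candidate pole. The central step, Theorem \ref{thm-key}, is a dichotomy: either the candidate is an exponent of a period of $\omega$, or the component carries a vector field that rescales its volume form. In the first case we get an eigenvalue. In the second case we get a torus action, which removes the corresponding vertex from the polyhedral complex that computes the zeta function.

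Detecting poles by the non-vanishing of a twisted cohomology class goes back to Loeser \cite{Lo}, and the link with vanishing theorems to Esnault and Viehweg \cite{EV}. Cancellation of candidate poles attached to surfaces was studied by Veys \cite{Ve}. For recent work on special classes of poles in the local monodromy conjecture, see \cite{BSZ,Es}.

We do not settle the question of Halle and Nicaise in general. For a regular model, the contribution of a singular point is essentially its Denef--Loeser zeta function, so that dropping the bound on the corank leads to the local monodromy conjecture in arbitrary dimension.

Section \ref{sec-prelim} collects what we need from motivic integration. In Section \ref{sec-model} we construct the minimal model, and in Section \ref{sec-fields} we study vector fields on its components. The dichotomy is proved in Section \ref{sec-periods} and applied to the skeleton in Section \ref{sec-skeleton}. Section \ref{sec-poles} contains the proof of the main theorem.

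\section{Preliminaries}\label{sec-prelim}
\subsection{Notation}\label{ss-not}
We write $R(d)$ for the valuation ring of $K(d)$, $K^a$ for the union of the fields $K(d)$, and $v$ for the valuation on $K^a$ with $v(t)=1$. The Galois group $\hmu$ of $K^a/K$ has a canonical topological generator $\sigma$.

Let $\cM$ be the Grothendieck ring of complex varieties with $\hmu$-action, with $\LL$ inverted \cite[\S2.2]{HN3}. In this ring, an equivariant affine bundle of rank $r$ over $B$ has class $\LL^r[B]$. For a finite set $S\subset\Q$ we put
$$\cR_S=\cM\left[T,\frac1{1-\LL^{-a}T^b}\right]_{b>0,\ a/b\in S}\subset \cM[[T]].$$
The Monodromy Property \cite[2.3.5]{HN3} says that $Z_{X,\omega}(T)\in\cR_S$ for a set $S$ such that $\exp(2\pi ic)$ is an eigenvalue of $\sigma$ on the cohomology of $X\times_KK^a$ for all $c\in S$. The sign of $c$ does not matter, because the monodromy is defined over $\Q$. We adjoin roots of $\LL$ when convenient. This is harmless, since $\cM[\LL^{1/M}]$ is free over $\cM$ on a basis containing $1$.

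\begin{definition}\label{def-adm}
An admissible model of $X$ is a proper flat $R(e)$-scheme $\cX$ with generic fiber $X\times_KK(e)$, to which the Galois action extends, such that:
\begin{enumerate}
\item outside a finite subset $\Lambda$ of the special fiber $\cX_s$, the scheme $\cX$ is regular and $\cX_s$ is a reduced divisor with strict normal crossings;
\item at each point of $\Lambda$, the fiber $\cX_s$ has an isolated hypersurface singularity of corank at most two;
\item $\omega_{\cX/R(e)}$ is trivial.
\end{enumerate}
We denote by $c_0$ the rational number such that $t^{-c_0}\omega$ generates $\omega_{\cX/R(e)}$.
\end{definition}

We may and will assume that $X$, $\omega$ and $\cX$ are defined over convergent power series. Indeed, we can spread out these data together with an $snc$-model of $X$, and approximate them modulo a high power of $t$ as in \cite[\S4.2]{NX}. This preserves the conditions above. It also preserves the logarithmic special fiber of the $snc$-model and the divisor of $\omega$ on it, and hence the monodromy and the zeta function \cite[\S\S2.1, 2.3]{HN3}.

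\subsection{Good sets and their volumes}
Let $Y$ be a smooth rigid $K$-variety with a volume form $\omega$, which we allow to be multiplied by a rational power of $t$. A subset $V$ of $Y(K^a)$ is \emph{good} if it is the set of points of an open subvariety that has, over some $R(M)$, a smooth Galois-equivariant formal model of finite type on which $t^{-w}\omega$ is a volume form. We call $w\in\Q$ the \emph{weight} of $V$. The special fiber $B$ of the model, with its $\hmu$-action, is the \emph{reduction} of $V$. We write $\vol_d(V)$ for the equivariant motivic integral of $|\omega|$ over the $K(d)$-points of $V$ \cite{Ha2}, normalized as in \cite{HN3}.

\begin{lemma}\label{lem-vol}
We have $\vol_d(V)=\LL^{-dw}\varphi_d(B)$, where
$$\varphi_d(B)=\sum_{Z}[Z]\,\LL^{\sum_j(1-a_j)}.$$
Here $Z$ runs over the $\hmu$-orbits of components of the fixed locus of $\sigma^d$ in $B$, and the $\exp(2\pi ia_j)$, with $0<a_j<1$, are the eigenvalues of $\sigma^d$ on the coordinates normal to $Z$.
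\end{lemma}
\begin{proof}
A $K(d)$-point reduces to a fixed point. Around such a point, choose \'etale coordinates that are eigenfunctions of $\sigma^d$. A point is defined over $K(d)$ if and only if its tangential coordinates lie in $R(d)$ and its normal coordinates lie in $t^{a_j/d}R(d)$. Dividing the latter by $t^{a_j/d}$, we get charts for a weak N\'eron model over $R(d)$. This is the model obtained by taking fixed points in the Weil restriction \cite{Ed,Ha1}. Its special fiber over $Z$ is a tower of equivariant affine bundles of total rank $\mathrm{codim}\,Z$, along which $\omega$ has order $dw+\sum a_j$.
\end{proof}

Note that $\varphi_d(B\times B')=\varphi_d(B)\varphi_d(B')$. Now let $\TT$ be a torus that acts with finite stabilizers on a smooth $\hmu$-variety $B$, commuting with $\hmu$. For $p\in X_*(\TT)_\Q$, we denote by $B(p)$ the variety $B$ on which $\sigma$ acts through $\sigma\cdot\exp(2\pi ip)$.

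\begin{lemma}\label{lem-per}
There is an integer $M>0$ such that $\varphi_d(B(p))$ vanishes unless $Mdp\in X_*(\TT)$, and otherwise depends only on $(d,Mdp)$ modulo $M$.
\end{lemma}
\begin{proof}
Let $M$ be the order of $\sigma$ on $B$ times an integer that kills all stabilizers in $\TT$. Then $\sigma^d\exp(2\pi idp)$ has no fixed points unless $Mdp$ is integral, and as an automorphism of $B$ it depends only on $(d,Mdp)$ modulo $M$.

It remains to see that the class of a $(\hmu\times\TT)$-stable subvariety does not change when the action is twisted by $p$. After stratifying, we may assume that it is a torsor over a variety $Z'$ under a quotient of $\TT$ by a finite group. It is then a product of equivariant line bundles with their zero sections removed. Its class is $[Z'](\LL-1)^{\dim\TT}$ for every $p$.
\end{proof}

A \emph{uniform family} is a family of disjoint good sets $V_p$, indexed by the rational points of a bounded relatively open rational polytope $P\subset X_*(\TT)_\R$, such that $V_p$ has reduction $B(p)$ and the weight $w(p)$ is affine in $p$. We use the same term when $\hmu$ is replaced by an open subgroup. If the conjugates of such a family are disjoint, then their union is a uniform family for $\hmu$, with the induced variety as its reduction.

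By Lemmas \ref{lem-vol} and \ref{lem-per}, the series $\sum_{d,p}\vol_d(V_p)T^d$ is a linear combination of sums of $\LL^{-dw(p)}T^d$, where $(d,dp)$ runs over the points of a lattice coset in the cone over $P$. Triangulating this cone without adding rays, we find
\begin{equation}\label{eq-cone}
\sum_{d>0}\sum_{p}\vol_d(V_p)T^d\in\cR_S,\qquad S=\{w(p)\mid p\text{ is a vertex of }\overline P\}.
\end{equation}

\subsection{The local equation}\label{ss-local}
Fix a point of $\Lambda$, with stabilizer of index $f$ in $\hmu$. The contribution of its orbit to $Z_{X,\omega}(T)$ is obtained from the contribution of the point over $K(f)$ by inducing the action and substituting $T^f$ for $T$. So we assume that the point is fixed by $\hmu$.

Embed the germ of $\cX$ equivariantly in $\C^{n+1}$ times a disc, as the zero locus of a semi-invariant function. An invariant complement to the kernel of the Hessian is an orthogonal sum of invariant lines and planes. Hence the Hessian is non-degenerate on an invariant subspace of codimension two, unless the corank is one and only planes occur. We call this the \emph{exceptional case}, and postpone it to Lemma \ref{lem-exc}. In all other cases, the equivariant Morse lemma with parameters gives an equation
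$$q(x)+g(y,z,t^{1/e})=0,$$
where $q$ is a non-degenerate quadratic form in $m=n-1\geq2$ variables and $\hmu$ acts linearly on $x$ and diagonally on $(y,z)$. The family of curves $g=0$ is smooth outside the origin. By equivariant finite determinacy we may assume that $g$ is a polynomial, a unit factor being absorbed by $x$. We have
$$\omega=t^{c_0}\,h\,\frac{dx\wedge dy\wedge dz}{d(q+g)}$$
with $h$ a holomorphic unit. Put $\kappa=m/2-1\geq0$.

Let $\mathbb{B}$ be a small closed ball in the $(y,z)$-plane. For small $t\ne0$, let $\gamma$ be a $2$-cycle in $\mathbb{B}$ relative to the curve $g=0$, with coefficients in the local system of branches of $g^\kappa$. Writing $q$ as a sum of squares, place over each point of $\gamma$ the sphere $\sqrt{-g}\cdot S^{m-1}$. These spheres collapse over the curve, and their orientations have the same monodromy as $g^\kappa$. So they sweep out an $n$-cycle $\widetilde\gamma$ in the fiber $X_t$. Integrating over the spheres first gives
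\begin{equation}\label{eq-period}
\int_{\widetilde\gamma}\omega=t^{c_0}\int_\gamma\eta,\qquad \eta=\overline h\,g^\kappa\,dy\wedge dz.
\end{equation}
Here $\overline h$ is a non-zero constant times the mean value of $h$ on the sphere. It is a holomorphic unit in $(y,z,t^{1/e})$.

\section{A minimal model for the family of curves}\label{sec-model}
\subsection{Construction of the model}
\begin{lemma}\label{lem-duval}
Consider a one-parameter deformation of a Du Val singularity with smooth nearby fibers. A generator of its relative dualizing sheaf is not exact on the nearby fibers.
\end{lemma}
\begin{proof}
After a finite base change, the deformation is induced by an arc $s(\tau)$ from the weighted homogeneous family $F(x,s)=0$ over the Cartan algebra. This family has a simultaneous resolution, so that the period of $u(x,\tau)\,dx/dF$ over a vanishing cycle is holomorphic in $(s,\tau)$. For $u=1$ these periods are the roots $\beta(s)$, up to a common constant \cite{Loo}. For a non-constant monomial $u$ in $x$ they are homogeneous in $s$ of degree greater than one. For a unit $u$ they are therefore $u(0)\beta(s)+o(|s|)$. Since $s(\tau)\neq0$ for $\tau\neq0$, they do not all vanish.
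\end{proof}

\begin{prop}\label{prop-model}
There are a multiple $N$ of $e$ and, with $\tau=t^{1/N}$, an equivariant projective birational morphism $\pi$ from a normal threefold $\cY$ to a neighbourhood of the origin in $\mathrm{Spec}\,\C[y,z,\tau]$, which is an isomorphism outside the origin and has the following properties. Let $D$ be the reduced inverse image of $\{\tau g=0\}$, and call a component of $D$ vertical if it lies in $\cY_s=\{\tau=0\}$.
\begin{enumerate}
\item Locally, $(\cY,D)$ is the quotient of $\C^3$, with a union of coordinate planes, by a finite diagonal group that acts faithfully on the coordinates defining the vertical components.
\item $\cY_s$ is reduced. In a chart as in (1), the stabilizer of a point that lies on a vertical plane, and on no other boundary plane, acts trivially on that plane.
\item $L=K_\cY+D$ is $\pi$-nef, and there is a vertical $\pi$-ample divisor.
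\item Distinct conjugate components of $D$ are disjoint.
\end{enumerate}
\end{prop}
\begin{proof}
We first work with $\tau=t^{1/e}$. Take an equivariant log resolution that is an isomorphism outside the origin. After blowing up the strata over the origin, it satisfies (4). Run the equivariant minimal model program for $K+D$ over the base \cite{KM,Pr}. It ends with a dlt pair that satisfies (3); the ample divisor exists because the base is smooth.

Each step of the program is an isomorphism at the generic points of the log canonical centers of its output. In a dlt pair, the intersections of components of $D$ are normal, and are unions of such centers \cite[4.16]{Ko}. So (4) is preserved. Since invariant divisors are $\Q$-Cartier, it follows that every component of $D$ is $\Q$-Cartier.

Let $D_1,\dots,D_r$ be the components through a point of the special fiber. Pass to the abelian cover, \'etale in codimension one, associated with the subgroup of the local class group generated by the $D_i$. The pair remains dlt, each $D_i$ acquires an equation $x_i$, and the covering group acts faithfully on $(x_1,\dots,x_r)$. Up to a unit, the invariant function $g$ is a monomial in the $x_i$, in which a non-vertical coordinate has exponent one. So the group already acts faithfully on the vertical coordinates.

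If $r\geq2$, then $x_1=x_2=0$ is a normal curve, so that the cover is smooth and its boundary has normal crossings. Suppose that $r=1$. We may assume that $\tau=x_1^k$. For a suitable $l$, the form $x_1^{-l}dy\wedge dz$ generates the relative dualizing sheaf of the map $x_1$. The central fiber of this map is thus klt and Gorenstein, and the other fibers are smooth. The form is exact on these fibers. By Lemma \ref{lem-duval}, the central fiber is smooth. This proves (1).

Write $t^{1/e}=\prod x_i^{k_i}$ in each chart. Choose $N$ such that $N/e$ is divisible by all the non-zero $k_i$, and take the normalized base change. It has charts with vertical coordinates $u_i=x_i^{e/N}$ and $t^{1/N}=\prod u_i^{k_i}$. Properties (1), (3) and (4) persist. An element that stabilizes a point lying only on $u_1=0$ multiplies $u_1$ by a $k_1$-th root of unity. It therefore fixes all the $x_i$, so that it acts on $u_1$ alone. The stabilizer is $\mu_{k_1}$, which gives (2).
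\end{proof}

We denote by $E_0$ the strict transform of the plane $\tau=0$. The other vertical components are compact, and their union is $F=\pi^{-1}(0)$. We write $\sum\alpha_iD_i$ for the divisor of $\eta$ as a multivalued relative logarithmic form. Then $\alpha_{E_0}=0$, and $\alpha_i=m/2$ if $D_i$ is not vertical. For a compact component $E$ we have $\alpha_E>0$, since the pair $(\mathbb{A}^3,\{\tau=0\})$ is plt and $\kappa\geq0$.

\subsection{The skeleton}\label{ss-skel}
Let $O\subset\cY_s$ be a connected open stratum of $D$, lying on the components $D_i$ with $i\in J$. We attach to it the face
$$\Sigma_O=\Big\{(v_i)\in\R_{>0}^J\ \Big|\ \sum_{D_i\text{ vertical}}v_i=1/N\Big\}.$$
These faces form a polyhedral complex $\Sigma$ of dimension at most two, whose vertices are the vertical components. By Proposition \ref{prop-model}(4), an element of $\hmu$ that preserves a face fixes it pointwise. We define piecewise affine functions on $\Sigma$ by
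$$w=c_0+\sum\alpha_iv_i,\qquad G=\sum\mathrm{ord}_{D_i}(g)\,v_i,\qquad w_0=w-\kappa G.$$
The function $w$ is proper, and it attains its minimum $c_0$ only at $E_0$.

Let $\DD$ be the open polydisc $v(y),v(z)>0$, with its twisted Galois action and the form $t^{c_0}dy\wedge dz$. A point of $\DD$ with $g\neq0$ has its center on a stratum $O\subset F$. Its orders of contact with the $\Q$-Cartier divisors $D_i$ define a rational point $p$ of $\Sigma_O$. Let $V_p$ be the set of points that give $p$ in this way.

In a chart, $V_p$ is described by substitutions $u_i=t^{r_i}\overline u_i$ with $\overline u_i$ invertible, and the group of the chart acts freely on these new coordinates. So $V_p$ is good for the stabilizer of $p$, of weight $w_0(p)$. Its reduction $B_O$ does not depend on $p$, and it carries an action of the torus $\TT_O$ that rescales the $\overline u_i$ and fixes the monomial $\tau$. Moving $p$ twists the Galois action through $\TT_O$. The function $t^{-G(p)}g$ reduces to a unit $\overline g$ on $B_O$.

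\begin{definition}
A cell is a subset $P$ of $\Sigma$, identified piecewise linearly with a bounded relatively open rational polytope, such that all its points have the same stabilizer and the $V_p$ form a uniform family for this stabilizer. We also require that $G$ be affine on $P$, and that $\overline g$ be independent of $p$ and semi-invariant under the torus, with the linear part of $G$ as its character.
\end{definition}

Every bounded relatively open rational polytope in a face $\Sigma_O$ with $O\subset F$ is a cell.

If $O$ lies on a non-vertical component $D_j$, we also consider the larger set $V_p^+$ where $\overline u_j$ is allowed to vanish. It is still good of weight $w_0(p)$, by Proposition \ref{prop-model}(1), and $\overline g$ has a smooth zero divisor on its reduction. These sets form a uniform family when $p$ runs over a level set of $w$ in $\Sigma_O$.

\section{Logarithmic vector fields}\label{sec-fields}
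Fix a compact component $E$. Let $\Delta$ be its intersection with the other components of $D$, and put $E^o=E\setminus\Delta$. By Proposition \ref{prop-model}, the surface $E^o$ is smooth, and $(E,\Delta)$ is locally the quotient of a normal crossings pair by a finite group acting freely outside the boundary. The divisor $L|_E=K_E+\Delta$ is nef, and hence semi-ample \cite{Fu}; we still denote it by $L$. Subtracting a multiple of $\cY_s$ from a vertical ample divisor, we see that $\Delta$ supports an ample divisor. So every complete curve on $E$ meets $\Delta$.

Let $\Theta_E$ be the sheaf of vector fields on $E$ that are logarithmic along $\Delta$. The form $\eta_E=(\tau^{-\alpha_E}\eta)|_E$ has no zeros or poles on $E^o$, and its square is rational. We define the \emph{divergence} of a vector field $\xi$ by $\mathcal{L}_\xi\eta_E=(\dv\xi)\eta_E$. Contraction with $\eta_E$ transports the exterior derivative to a complex
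$$\cK_E:\qquad \cO_E(-L)\stackrel{\delta}\longrightarrow\Theta_E\stackrel{\mathrm{div}}\longrightarrow\cO_E$$
in degrees $0,1,2$. The constant $1$ defines a class $[\eta_E]\in\HH^2(E,\cK_E)$.

Since $E^o$ carries non-zero logarithmic pluricanonical forms, it admits no non-trivial action of $\mathbb{G}_a$. Thus $A=\mathrm{Aut}^o(E,\Delta)$ is a semi-abelian variety. Its Lie algebra is $H^0(E,\Theta_E)$.

\begin{lemma}\label{lem-zero}
A global section of $\Theta_E$ that vanishes along a component of $\Delta$ is zero.
\end{lemma}
\begin{proof}
At a general point of that component, the vector field has a zero with nilpotent linear part. The stabilizer of the point in $A$ is affine, hence diagonalizable. So it acts faithfully and semi-simply on the tangent space.
\end{proof}

\begin{prop}\label{prop-field}
If $[\eta_E]=0$, then $\Theta_E$ has a global section of divergence one.
\end{prop}
\begin{proof}
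In the hypercohomology spectral sequence, the constant $1$ is killed either by $H^0(\Theta_E)$ or by $H^1(\cO_E(-L))$. We may therefore assume that the latter group is non-zero. By Kawamata--Viehweg vanishing, $L$ is not big.

\emph{Step 1: boundary curves.} For a component $\Gamma$ of $\Delta$, let $\alpha_\Gamma$ be the order of $\eta_E$ along $\Gamma$ as a logarithmic form. Suppose that $\alpha_\Gamma=0$. Taking residues, we see that the class of $\mathrm{Res}_\Gamma\eta_E$ vanishes in the analogous two-term complex on $\Gamma$. So $\Gamma$ carries a vector field of divergence one that vanishes at its orbifold points and at its intersections with the rest of $\Delta$. This implies that $L\cdot\Gamma\leq0$. It also implies that $\Gamma$ is rational: in genus one there would be no such special points, and the square of the residue would be invariant under translation.

\emph{Step 2: a fibration.} If $L$ is not numerically trivial, it defines a fibration $\phi$ from $E$ to a curve. A general fiber meets $\Delta$ and has degree zero on $L$. So it is a rational curve that meets $\Delta$ twice. The horizontal components $\Gamma$ of $\Delta$ satisfy $L\cdot\Gamma>0$, so that $\alpha_\Gamma\neq0$.

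If $L$ is numerically trivial, we replace $E$ by the cyclic cover that trivializes $L$. This is allowed, because the vanishing of $[\eta_E]$ pulls back and a vector field of divergence one descends by averaging. Now $K_E=-\Delta$ and $H^1(\cO_E)\neq0$. So the Albanese map $\phi$ is a fibration in rational curves over a curve of positive genus. The horizontal components of $\Delta$ are not rational, so that again $\alpha_\Gamma\neq0$.

In both cases $\sum\alpha_\Gamma\Gamma\sim_\Q L$ has degree zero on the fibers. Hence the horizontal part of $\Delta$ consists of two sections, with orders $\alpha$ and $-\alpha$. Let $u$ be a coordinate on the generic fiber that has its zero on the first section and its pole on the second. The rational vector field $\xi=\alpha^{-1}u\partial_u$ has divergence one. We show that it is a section of $\Theta_E$ near every fiber.

\emph{Step 3: regularity.} Let $W$ be a small disc in the base, with coordinate $s$. Over $W$ the divisor $L$ is torsion. So $\cO_E(-L)$ is a summand of the structure sheaf of a cyclic cover, which has rational singularities and is fibered in rational curves. Hence $H^1(\phi^{-1}(W),\cO_E(-L))=0$, and the vanishing of $[\eta_E]$ gives a section $\zeta$ of $\Theta_E$ over $W$ with divergence one. It has the form
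$$\zeta=\beta(s)\partial_s+\psi(s)u\partial_u$$
with $\beta$ holomorphic. If $\beta(0)\neq0$, the flow of $\zeta$ trivializes $(E,\Delta)$ near the central fiber, and we are done. So assume that $\beta(0)=0$.

View $\theta=d\log u\wedge d\log s$ as a meromorphic section of $\cO_E(L)$. Its divisor is supported on the central fiber and numerically trivial, so that it is $r$ times that fiber. The form $\theta$ has a simple pole along the divisor $\{s=0\}$ of $\mathbb{P}^1\times W$. The log discrepancy of this divisor with respect to $(E,\Delta)$ is therefore $-r$. As the pair is log canonical, we get $r\leq0$. It follows that
$$\xi\wedge\zeta=\frac{\beta(s)}{\alpha s}\,\theta^{-1}$$
is a regular section of $\cO_E(-L)$. Since $[\xi,\zeta]=0$, we have
$$\pm\,\delta(\xi\wedge\zeta)=(\dv\xi)\zeta-(\dv\zeta)\xi=\zeta-\xi.$$
Thus $\xi$ is a section of $\Theta_E$ over $W$.
\end{proof}

\begin{cor}\label{cor-torus}
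Assume that $\Theta_E$ has a global section of divergence one. Then there is an action $\lambda$ of $\Gm$ on $(E,\Delta)$ that commutes with the stabilizer of $E$ in $\hmu$ and rescales $\eta_E^2$ with non-zero weight. At each fixed point, $\lambda$ has weight zero on $L$. It has no fixed points on $E^o$, and every open stratum of $(E,\Delta)$ that contains a fixed point is fixed pointwise.
\end{cor}
\begin{proof}
By Rosenlicht's theorem on units of a product, $A$ acts on $\eta_E^2$ through a character. This character is non-trivial by assumption, and hence non-trivial on the torus of $A$. It is invariant under the stabilizer of $E$, so that we obtain $\lambda$ by summing the conjugates of a suitable cocharacter.

Birationally, $E$ is the product of a curve and an orbit, with coordinate $u$. An eigensection of $kL$ has the form $u^j(d\log u\wedge\theta')^{\otimes k}$, with $\theta'$ coming from the curve. It has at most logarithmic poles at $u=0$ and $u=\infty$, so that $j=0$. Thus a multiple of $L$ is generated by invariant sections, and the weight on $L$ at a fixed point is zero.

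This excludes fixed points on $E^o$, where $\eta_E$ generates $L$. At a fixed point of a one-dimensional stratum, the weight on $L$ is the weight on the cotangent line of the stratum. So such a stratum is fixed pointwise.
\end{proof}

\section{Exponents of periods}\label{sec-periods}
The periods $\int_\gamma\eta$ in \eqref{eq-period} have convergent expansions in the functions $\tau^\beta(\log\tau)^j$. We call $\beta$ an \emph{exponent} of $\eta$ if such a term occurs in one of these expansions.

\begin{theorem}\label{thm-key}
Let $E$ be a compact component of $\cY_s$. Then $\alpha_E$ is an exponent of $\eta$, or $\Theta_E$ has a global section of divergence one.
\end{theorem}
\begin{proof}
Let $\Theta$ be the sheaf of vector fields on $\cY$ that are logarithmic along $D$ and kill $\tau$. Contraction with $\eta$ gives a $\C\{\tau\}$-linear complex of analytic sheaves
$$\cK:\qquad\cO_\cY(-L)\longrightarrow\Theta\longrightarrow\cO_\cY$$
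in degrees $0,1,2$. In a chart, it is the invariant part of the relative logarithmic de Rham complex multiplied by a multivalued monomial. Put $H=\HH^2(F,\cK|_F)$, where $\cK|_F$ is the topological restriction. The constant $1$ defines a class $[\eta]\in H$. Lie derivatives along local logarithmic lifts of $\tau\partial_\tau$ define the Gauss--Manin operator $\nabla$ on $H$.

\medskip
\emph{Claim 1: $H$ is finite over $\C\{\tau\}$, and modulo torsion it is a $\nabla$-stable lattice in the connection dual to the cycles $\gamma$.} We use Brieskorn's compactification argument \cite{Br}. By finite determinacy, our germ is part of a family of projective plane curves that is smooth elsewhere and transversal to the line at infinity. Glue $\cY$ into the ambient family of planes, and extend $\cK$ with a logarithmic pole at infinity. The direct images of $\cK$ on this proper family are coherent. Its direct images with proper support on the complement of $\mathbb{B}$ are locally free, because the family is topologically trivial there. Hence its direct images on $\mathbb{B}$ are coherent. Their stalks at $\tau=0$ do not depend on the radius of $\mathbb{B}$, so that the stalk in degree two is $H$.

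For $\tau\ne0$, the complex $\cK$ resolves the extension by zero across $\{g=0\}$ of the local system defined by $g^\kappa$, since $m/2>0$. Its cohomology is thus dual to the relative cycles $\gamma$.

\medskip
Restriction defines a map $\rho:H\to\HH^2(E,\cK_E)$ that kills $\tau H$ and sends $[\eta]$ to $[\eta_E]$. We can choose the lifts of $\tau\partial_\tau$ to agree along $E$ with the Euler field normal to $E$. This field acts on $\cK_E$ by the scalar $\alpha_E$. Hence
\begin{equation}\label{eq-res}
\rho\circ\nabla=\alpha_E\,\rho.
\end{equation}

\medskip
\emph{Claim 2: $\HH^1_F(\cY_s,\cK/\tau\cK)=0$.} It suffices to show that $H^1_F(\cO_\cY(-L)/\tau)$ and $H^0_F(\Theta/\tau)$ vanish. The sheaf $\cO_\cY(-L)$ is Cohen--Macaulay, so that $H^i_F(\cO_\cY(-L))$ is dual to the stalk of $R^{3-i}\pi_*\cO_\cY(K_\cY+L)$. This is zero for $i<3$ by relative Kawamata--Viehweg vanishing, because $\cY$ is klt and $L$ is $\pi$-nef. The exact sequence for multiplication by $\tau$ gives the first vanishing.

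A section of $\Theta/\tau$ restricts to a logarithmic vector field on each component of $\cY_s$. It is determined by these restrictions, since $\Theta$ is reflexive and $\cY_s$ is reduced. If it is supported on $F$, then it is zero on $E_0$. If it is zero on one component, then it is zero on each adjacent compact component, by Lemma \ref{lem-zero}. As $\cY_s$ is connected, the section is zero.

\medskip
\emph{Claim 3: the eigenvalues of $\nabla$ on the torsion of $H$ are negative.} By Claim 2, over a small ball the group $\HH^1(\cY_s,\cK/\tau\cK)$ injects into the corresponding group for $\cY_s\setminus F\subset E_0$. There $\nabla$ acts by $\alpha_{E_0}=0$, as in \eqref{eq-res}. The connecting map sends $\HH^1(\cY_s,\cK/\tau\cK)$ onto the kernel of $\tau$ in $H$, and it transforms $\nabla$ into $\nabla+1$. So $\nabla$ acts by $-1$ on $\ker\tau$, and by $-j$ on $\ker\tau^j/\ker\tau^{j-1}$.

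\medskip
Now assume that $\alpha_E$ is not an exponent. By applying to $[\eta]$ a product of operators $\nabla-\beta$ with $\beta\neq\alpha_E$, we can make all its periods vanish to any prescribed order at $\tau=0$. By Claim 1, the resulting class lies in $\tau H$ modulo torsion if this order is large. By Claim 3 and the inequality $\alpha_E>0$, further factors of the same kind kill the torsion. We obtain a polynomial $b$ with $b(\alpha_E)\neq0$ and $b(\nabla)[\eta]\in\tau H$. Applying $\rho$, we find $[\eta_E]=0$. The result follows from Proposition \ref{prop-field}.
\end{proof}

\section{Decomposition of the skeleton}\label{sec-skeleton}
We now remove the vertices of $\Sigma$ that do not give exponents.

\begin{lemma}\label{lem-flow}
Assume that $\Theta_E$ has a global section of divergence one. Near the vertex $E$, there is a piecewise linear flow $p\mapsto p+r\lambda$ on $\Sigma$ that commutes with the stabilizer of $E$, carries cells to cells, and along which $w$ has constant non-zero slope. Near $E$, the level set of $w$ through $E$ consists of $E$ and finitely many open segments $\ell$. For small rational $\varepsilon>0$, the sets
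$$\{E+r\lambda\mid |r|<\varepsilon\}\qquad\text{and}\qquad\{p+r\lambda\mid p\in\ell,\ |r|<\varepsilon\}$$
are cells.
\end{lemma}
\begin{proof}
We identify a neighbourhood of $E$ in $\Sigma$ with a neighbourhood of the apex in the cone complex of $(E,\Delta)$. For a stratum $O\subset E$, we can use the monomial $\tau$ to eliminate the coordinate that defines $E$. This identifies $B_O$ with the normal cone of $O$ in $E$, with its boundary removed. In particular $B_{E^o}=E^o$. The function $\overline g$ on $B_O$ is the initial form of the unit $\overline g$ on $E^o$.

Let $\lambda$ be the action from Corollary \ref{cor-torus}. It acts on every $B_O$, and the unit $\overline g$ is semi-invariant. If $O$ is fixed, then $\lambda$ acts on $B_O$ through $\TT_O$, so that it defines a vector $\lambda_O$ tangent to $\Sigma_O$. The slope of $G$ along $\lambda_O$ is the weight of $\overline g$. Since $\lambda$ has weight zero on $L$, the slope of $w$ is the weight of $\eta_E$. Both slopes are independent of $O$.

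Suppose that $O$ has no fixed points. For $x\in O$, the limit of $\lambda(s)x$ as $s\to0$ lies in a fixed stratum $O^+$. All the weights normal to $O^+$ in the closure of $O$ are positive. So $O^+$ attracts a dense open subset of $O$, and it does not depend on $x$. Choose homogeneous local equations for the branches of $\Delta$ along $O^+$. The limit point and the values of these equations define a canonical isomorphism $B_O\cong B_{O^+}$, as in the Bia{\l}ynicki-Birula decomposition \cite{BB}. It is compatible with $\TT_O$, with $\lambda$, with $\overline g$ and with the action of the stabilizer. The vector $\lambda_{O^+}$ points from $\Sigma_O$ into $\Sigma_{O^+}$. In the same way, $s\to\infty$ gives a stratum $O^-$ such that $-\lambda_{O^-}$ points from $\Sigma_O$ into $\Sigma_{O^-}$.

We let the flow follow $\lambda_O$ on the faces of the fixed strata. It crosses every other face $\Sigma_O$ from $\Sigma_{O^-}$ to $\Sigma_{O^+}$. These are the only ways in which a flow line can leave a face, as one sees from the signs of the weights.

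The isomorphisms above identify the reduction of $V_{p+r\lambda}$ with that of $V_p$, twisted by $r\lambda$. This proves the assertions. For the second type of cell, the torus is the product of $\Gm$ and the subtorus of $\TT_O$ in the direction of $\ell$. It has finite stabilizers because $\ell$ is transversal to the flow.
\end{proof}

Choose $c_\infty\in c_0+\Z$ larger than the value of $w$ at every vertex of $\Sigma$, and put
\begin{equation}\label{eq-S}
S=\{c_0,c_\infty\}\cup\{c_0+\alpha_E/N\mid E\text{ compact and }\alpha_E\text{ an exponent of }\eta\}.
\end{equation}

\begin{prop}\label{prop-cells}
The locus $w<c_\infty$ in the union of the faces $\Sigma_O$ with $O\subset F$ has a finite $\hmu$-equivariant partition into cells, such that $w$ takes values in $S$ at all their vertices. An element of $\hmu$ that preserves one of these cells fixes it pointwise.
\end{prop}
\begin{proof}
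The level sets $w=c$ with $c\in S$ are cut into cells by the faces of $\Sigma$. Let $c<c'$ be consecutive elements of $S$, and consider the slab $c<w<c'$. By Theorem \ref{thm-key}, Lemma \ref{lem-flow} applies to every vertex in the slab.

Call a point of the slab \emph{flat} if it has an open neighbourhood in $\Sigma$ that is a two-dimensional cell. Each component of the reduction at a flat point is a torsor under a two-dimensional torus, namely its group of translations. So the cells endow the flat locus with an affine structure, in which $w$ and $G$ are affine and $w$ has no critical points.

Let $\Xi$ be the set of points of the slab that are not flat. Points of two-dimensional faces are flat, and flatness is constant along open edges. By Lemma \ref{lem-flow}, the edges on which $w$ is constant are flat, and near a vertex $\Xi$ is either empty or equal to the flow line through that vertex. Hence $\Xi$ is a disjoint union of arcs that run monotonically from level $c$ to level $c'$. We discard the arcs on the rays issuing from $E_0$, whose strata are not contained in $F$. Each of the other arcs is a cell. Indeed, this holds along its edges, and Lemma \ref{lem-flow} identifies the reductions and the torus actions across its vertices.

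By the same local descriptions, $w$ is a locally trivial fibration of the slab over $]c,c'[$, compatible with $\Xi$. On a component of the flat locus, its fibers are open segments or circles.

In the first case the component is simply connected, and its developing map is injective on each level. It is bounded by arcs of $\Xi$, which are straight at the vertices by Lemma \ref{lem-flow}. So it is a trapezoid, possibly degenerating to a triangle, with vertices on the levels $c$ and $c'$. The local identifications of the reductions glue, so that it is a cell. An element of $\hmu$ that preserves it has a fixed point on each level segment, and therefore fixes it pointwise.

In the second case the universal cover is a strip. Stabilizers of points are locally constant on the flat locus, so that the stabilizer of the component acts by rotations on the level circles. We cut along a straight rational segment from level $c$ to level $c'$, and along its conjugates. These segments are disjoint, they are cells, and they divide the component into trapezoids as before.
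\end{proof}

\section{Poles of the motivic zeta function}\label{sec-poles}
\subsection{The contribution of a singular point}
Let $Z_{loc}(T)$ be the contribution to $Z_{X,\omega}(T)$ of the points that reduce to our point of $\Lambda$. These are the solutions of $q(x)+g(y,z)=0$ with $(y,z)\in\DD$ and $v(x)>0$, where $v(x)=\min_jv(x_j)$.

\begin{prop}\label{prop-loc}
With $S$ as in \eqref{eq-S}, we have $Z_{loc}(T)\in\cR_S$.
\end{prop}
\begin{proof}
We partition $\DD$ into the sets $V_p$ with $w(p)<c_\infty$ and the sets $V_p^+$ with $w(p)=c_\infty$. We group conjugate sets together, and denote the resulting sets again by $V_p$. By Proposition \ref{prop-cells}, they form finitely many uniform families, of weight $w_0$, and $w=w_0+\kappa G$ takes values in $S$ at all vertices.

Fix one of these families, with reduction $B$. The solutions over $V_p$ with $v(x)\geq G(p)/2$ form a good set of weight $w(p)$. Its reduction is the smooth variety
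$$\{q(\overline x)+\overline g=0\}\subset B\times\mathbb{A}^m.$$
After an isogeny, we can let the torus act on $\overline x$ by half the character of $\overline g$. Thus these sets form a uniform family, and their contribution lies in $\cR_S$ by \eqref{eq-cone}.

For $0<r<G(p)/2$, the solutions over $V_p$ with $v(x)=r$ form a good set of weight $w_0(p)+2\kappa r$. Its reduction is $B(p)\times Q(r)$, where $Q=\{q=0\}\setminus\{0\}$ carries the scaling action. Its volume over $K(d)$ is
$$\vol_d(V_p)\,\varphi_d(Q(r))\,\LL^{-2\kappa dr}.$$
Applying \eqref{eq-cone} directly would introduce unwanted vertices at $r=0$. We avoid them by summing over all the families at once.

By Lemma \ref{lem-per}, we can fix the class $d_0$ of $d$ modulo a suitable multiple $M$ of $e$, and treat separately the terms with $dr\in\theta+\Z_{\geq0}$, for finitely many $\theta\in\,]0,1]$. Then $\varphi_d(Q(r))$ is constant. The number of values of $r$ is $J(d,p)=\lceil dG(p)/2-\theta\rceil$. Up to a constant factor, we have to evaluate at $U=\LL^{-2\kappa}$ the series
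$$\Phi(T,U)=\sum_{d\equiv d_0}\sum_p\vol_d(V_p)\,\frac{1-U^{J(d,p)}}{1-U}\,T^d,$$
whose coefficients are polynomials in $U$. We have $(1-U)\Phi(T,U)=\Psi(T,1)-\Psi(T,U)$, where
$$\Psi(T,U)=\sum_{d\equiv d_0}\sum_p\vol_d(V_p)\,U^{J(d,p)}\,T^d.$$

On each sufficiently fine lattice coset, $J(d,p)-dG(p)/2$ is constant. The proof of \eqref{eq-cone} therefore shows that $\Psi(T,U)$ is rational, with a product of factors
$$1-\LL^{-bw_0(p)}U^{bG(p)/2}T^b$$
as its denominator, where $p$ runs over the vertices. On the other hand, the coefficients of $\Psi(T,1)$ are the volumes of the polydisc $\DD$. As in Lemma \ref{lem-vol}, the element $\LL^{dc_0}\vol_d(\DD)$ is a power of $\LL$ that depends only on $d$ modulo $e$. So $\Psi(T,1)$ has denominator $1-\LL^{-Mc_0}T^M$.

Let $\Pi(T,U)$ be the product of all these factors. Then $(1-U)\Pi\Phi$ is a polynomial in $T$. Since $1-U$ is not a zero divisor in a polynomial ring in $U$, the series $\Pi\Phi$ is a polynomial, too. When we substitute $U=\LL^{-2\kappa}$, the factor attached to $p$ becomes $1-\LL^{-bw(p)}T^b$. Hence $\Phi(T,\LL^{-2\kappa})\in\cR_S$.
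\end{proof}

\begin{lemma}\label{lem-exc}
In the exceptional case of Section \ref{ss-local}, we have $Z_{loc}(T)\in\cR_S$ for a finite set $S$ such that each $c\in S$ lies in $c_0+\Z$ or is an exponent of $t$ in a period of $\omega$.
\end{lemma}
\begin{proof}
Now the equation is $q(x)+g(z,t^{1/e})=0$, with $q$ in an even number $m=n$ of variables. So $\kappa=m/2-1$ is a positive integer. We replace $\Sigma$ by the tree of closed discs that contain a root of $g$. For such a disc $p$, we let $V_p$ be the complement of its residue classes that contain a root. The edges of the tree give uniform families with reduction $\Gm$. The proof of Proposition \ref{prop-loc} applies, with $S$ consisting of $c_0$, $c_\infty$ and the values of $w$ at the branch points.

At a branch point $p$, the roots in the disc have residues $a_1,\dots,a_l$ with $l\geq2$, and multiplicities $n_1,\dots,n_l$. The leading term of $t^{c_0}g^\kappa dz$ is a constant times $t^{w(p)}dH$, where $H'=\prod(\overline z-a_i)^{\kappa n_i}$. If all the values $H(a_i)$ were equal, then $H-H(a_1)$ would have $\sum(\kappa n_i+1)>\deg H$ zeros. So the integral between some two roots has leading term $t^{w(p)}$. By the construction of \eqref{eq-period}, the same holds for a period of $\omega$.
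\end{proof}

\subsection{The Monodromy Property}
\begin{theorem}\label{thm-main}
Let $X$ be a smooth, proper, geometrically connected $K$-variety of dimension $n\geq3$, with a volume form $\omega$. Assume that $X$ has an admissible model. Then there is a finite set $S\subset\Q$ such that $Z_{X,\omega}(T)\in\cR_S$, and such that $\exp(2\pi ic)$ is an eigenvalue of $\sigma$ on $H^n(X\times_KK^a,\Q)$ for every $c\in S$.
\end{theorem}
\begin{proof}
Sort the points of $X$ that do not reduce to $\Lambda$ by their orders of contact with the components of $\cX_s$. As in Section \ref{ss-skel}, we get good sets, all of weight $c_0$. They form uniform families over the simplices of the barycentric subdivision of the dual complex. By \eqref{eq-cone}, their contribution lies in $\cR_{\{c_0\}}$.

We apply Proposition \ref{prop-loc} or Lemma \ref{lem-exc} to each orbit in $\Lambda$. Using \eqref{eq-period}, we find that $Z_{X,\omega}(T)\in\cR_S$, where each $c\in S$ either lies in $c_0+\Z$, or is such that a term $t^c(\log t)^j$ occurs in a period of $\omega$. Integration of $\omega$ is a monodromy-equivariant map from $H_n(X_t,\C)$ to multivalued functions of $t$. So in the second case $\exp(2\pi ic)$ is an eigenvalue.

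It remains to treat $c_0$. At a point of $\Lambda$, the Hessian has rank at least two and the singularity is isolated. A general surface section is therefore of type $A$, so that $\cX_s$ has a canonical singularity. By inversion of adjunction, the pair $(\cX,\cX_s)$ is log canonical. Hence the weight function of $\omega$ is minimal at the components of $\cX_s$, and $-c_0$ is the largest pole of $Z_{X,\omega}(\LL^{-s})$ \cite[\S\S3.1--3.2]{HN3}. Halle and Nicaise proved that the largest pole $s$ always gives an eigenvalue $\exp(2\pi is)$ on $H^n$ \cite[\S3.3]{HN3}.
\end{proof}

\begin{cor}
Let $X$ be as in Theorem \ref{thm-main}. If $\sigma^f$ is unipotent on $H^n(X\times_KK^a,\Q)$, then all the poles of $Z_{X,\omega}(\LL^{-s})$ lie in $(1/f)\Z$.
\end{cor}
\begin{proof}
Every eigenvalue of $\sigma$ is an $f$-th root of unity.
\end{proof}

\end{document}
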